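\documentclass[a4paper,12pt,numbers=endperiod,abstract=on]{scrartcl}

\usepackage[american]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fol}{Fol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\slot}{\,\cdot\,}
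\newcommand{\fu}{\mathsf{u}}
\newcommand{\fw}{\mathsf{w}}

\title{\Large Return to equilibrium and a short proof of\\ the disjointness of states in different inertial frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Passegger and Verch proved that two distinct states of a local, translation-covariant quantum field theory on Minkowski spacetime are disjoint if they are primary, have separating Gelfand-Naimark-Segal (GNS) vectors, and are invariant and mixing under the time translations of two different inertial frames. We give a short proof. If the states were not disjoint, each would relax to the other under the other's time evolution. Since the two evolutions commute, a one-line computation then shows that the states coincide. Locality, spacetime geometry and modular theory are not used, so the theorem holds for any two commuting dynamics on a C$^\ast$-algebra. A separate argument shows that primarity can be omitted as well. We also recover the disjointness of the inertial Kubo-Martin-Schwinger (KMS) states of the free scalar field.
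\bigskip

\noindent{\footnotesize 2020 \textit{Mathematics Subject Classification}: 46L55, 46L60, 81T05, 82B10}
\end{abstract}

\section{Introduction}
\label{sec:intro}

An infinitely extended heat bath, described by a KMS state \cite{HHW,BR2}, singles out its own rest frame. Ojima \cite{Oji} discussed this as a spontaneous breakdown of Lorentz symmetry. Sewell \cite{Sew} showed, under a mild non-triviality assumption, that no state satisfies the KMS condition in two inertial frames in relative motion.

Passegger \& Verch \cite[Thm.~3.4]{PV} obtained a stronger separation, which does not require the KMS condition. They consider two distinct states of a local, translation-covariant quantum field theory, each invariant and mixing under the time evolution of its own inertial frame. If the states are primary and have separating GNS vectors, then they are disjoint: no state is given by a density operator in both GNS representations. This theorem underlies their discussion of detectors that move through a heat bath \cite{PV,PV2}.

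Their proof transfers both time evolutions to a single von Neumann algebra and runs one forward and the other backward. The result is a spacelike translation, whose weak cluster points are controlled by locality. For KMS states they describe a second proof, based on a theorem of Herman \& Takesaki \cite{HT} in modular theory, and they ask whether the general result can be extended to dynamics other than inertial time translations \cite[Sec.~4.2]{PV}. These are the only earlier proofs we know of.\medskip

The proof given here takes the two time limits one after the other. It is well known that a mixing state with separating GNS vector attracts every state in its folium, a property called return to equilibrium (RTE) \cite{Rob,JP,BFS}. Suppose that two such states $\sigma$ and $\omega$ have the same folium. Evolving $\sigma$ with the dynamics of $\omega$ produces states that converge to $\omega$. All of them are stationary for the dynamics of $\sigma$, because the two dynamics commute, and hence so is $\omega$. But that dynamics drives $\omega$ to $\sigma$, so $\omega=\sigma$. Since only commutativity is used, this also answers the question just mentioned.\medskip

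Section~\ref{sec:prelim} fixes the terminology. The complete proof of the theorem of Passegger \& Verch consists of Lemma~\ref{lem:rte} and Theorem~\ref{thm:main}. The rest of Section~\ref{sec:disjoint} contains two supplements on which that proof does not depend: the removal of primarity, and the application to the free scalar field. In Section~\ref{sec:discussion} we compare the argument with earlier work, and Section~\ref{sec:conclusions} closes with an outlook.

\paragraph{Conventions} C$^\ast$-algebras are unital, and inner products are linear in the second argument. All limits in $t$ or $s$ are taken toward $+\infty$. The Minkowski product $k\cdot x$ has signature $(+,-,\ldots,-)$. Statements of \cite{PV} are numbered as in the arXiv version.

\section{Setting and preliminaries}
\label{sec:prelim}

\subsection{Commuting dynamics and inertial frames}
\label{sec:frames}

A \textit{dynamics} on a C$^\ast$-algebra $\Acal$ is a one-parameter group $\alpha=\{\alpha_t\}_{t\in\R}$ of $^\ast$-automorphisms. No continuity in $t$ is assumed. Two dynamics $\alpha,\gamma$ \textit{commute} if $\alpha_t\gamma_s=\gamma_s\alpha_t$ for all $s,t\in\R$.

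In \cite{PV}, $\Acal$ is the quasi-local algebra of an isotonous, local, translation-covariant net on Minkowski spacetime $\R^{1,d}$, $d\geq1$. The translations act on $\Acal$ by $^\ast$-automorphisms $\delta_x$ with $\delta_x\delta_y=\delta_{x+y}$. An inertial frame with future-directed timelike unit vector $\fu$ has the dynamics $\alpha^{(\fu)}_t:=\delta_{t\fu}$. All we need from this setting is that $\alpha^{(\fu)}$ and $\alpha^{(\fw)}$ commute for any two frames $\fu,\fw$.

\subsection{Folia, primarity and mixing}

For a state $\omega$ on $\Acal$ we write $(\pi_\omega,\Hcal_\omega,\Omega_\omega)$ for the GNS representation and put $\Mcal_\omega:=\pi_\omega(\Acal)''$. The vector $\Omega_\omega$ is \textit{separating} if no non-zero element of $\Mcal_\omega$ annihilates it. In that case $\Mcal_\omega'\Omega_\omega$ is dense in $\Hcal_\omega$, because the projection $P$ onto its closure belongs to $\Mcal_\omega$ and satisfies $(\one-P)\Omega_\omega=0$.

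\begin{definition}[Folium, disjointness, primarity]
The \textit{folium} $\Fol(\omega)$ consists of the states $\tr(\rho\,\pi_\omega(\slot))$, where $\rho$ is a density operator on $\Hcal_\omega$. In particular, it contains $\omega$. States $\sigma,\omega$ are \textit{disjoint} if $\Fol(\sigma)\cap\Fol(\omega)=\emptyset$. The state $\omega$ is \textit{primary} if $\Mcal_\omega\cap\Mcal_\omega'=\C\one$.
\end{definition}

The only result quoted in the proof of Theorem~\ref{thm:main} is the following textbook fact. It involves no dynamics, and it is also the starting point in \cite{PV}.

\begin{proposition}[{\cite[Prop.~10.3.12 (ii)]{KR}}]
\label{prop:dichotomy}
If two primary states $\sigma,\omega$ are not disjoint, then they are quasi-equivalent, that is, $\Fol(\sigma)=\Fol(\omega)$.
\end{proposition}

\begin{definition}[Mixing]
A state $\omega$ is \textit{mixing} for a dynamics $\alpha$ if $\omega\circ\alpha_t=\omega$ for all $t\in\R$ and
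\begin{equation*}
\lim_{t}\omega(B\alpha_t(A))=\omega(B)\,\omega(A)\qquad\text{for all }A,B\in\Acal\,.
\end{equation*}
\end{definition}

\section{Disjointness of invariant states under commuting dynamics}
\label{sec:disjoint}

We first derive RTE from mixing and then prove the theorem.

\subsection{One lemma on limits}

The following lemma and its proof are standard (cf.\ \cite{JP,BFS,DM}). We include the argument in full.

\begin{lemma}[Return to equilibrium]
\label{lem:rte}
Let $\omega$ be mixing for $\alpha$, with separating GNS vector, and let $A\in\Acal$. Then $\pi_\omega(\alpha_t(A))\to\omega(A)\one$ in the weak operator topology, and
\begin{equation*}
\lim_t\varphi(\alpha_t(A))=\omega(A)\qquad\text{for all }\varphi\in\Fol(\omega)\,.
\end{equation*}
\end{lemma}

\begin{proof}
The operators $X_t:=\pi_\omega(\alpha_t(A))-\omega(A)\one$ have norm at most $2\|A\|$, so weak convergence can be tested on dense sets of vectors. Mixing says that $\langle\pi_\omega(B)\Omega_\omega,X_t\Omega_\omega\rangle\to0$ for all $B\in\Acal$. Thus $X_t\Omega_\omega\to0$ weakly, and therefore
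\begin{equation*}
X_tY\Omega_\omega=YX_t\Omega_\omega\to0\quad\text{weakly, for all }Y\in\Mcal_\omega'\,.
\end{equation*}
As $\Mcal_\omega'\Omega_\omega$ is dense, $X_t\to0$ in the weak operator topology. For a density operator $\rho=\sum_np_n|e_n\rangle\langle e_n|$, dominated convergence gives $\tr(\rho X_t)=\sum_np_n\langle e_n,X_te_n\rangle\to0$.
\end{proof}

\subsection{Primary, mixing states}

For the quasi-local algebra of Section~\ref{sec:frames}, with $\alpha=\alpha^{(\fu)}$ and $\gamma=\alpha^{(\fw)}$, the next statement is \cite[Thm.~3.4]{PV}.

\begin{theorem}[Disjointness for commuting dynamics]
\label{thm:main}
Let $\alpha,\gamma$ be commuting dynamics on a C$^\ast$-algebra $\Acal$, and let $\sigma,\omega$ be distinct primary states with separating GNS vectors. If $\sigma$ is mixing for $\alpha$ and $\omega$ is mixing for $\gamma$, then $\sigma$ and $\omega$ are disjoint.
\end{theorem}

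\begin{proof}
Suppose that they are not disjoint. By Proposition~\ref{prop:dichotomy} each state lies in the folium of the other, so Lemma~\ref{lem:rte} gives
\begin{equation}
\label{eq:limits}
\sigma(A)=\lim_t\omega(\alpha_t(A))\,,\qquad\omega(A)=\lim_s\sigma(\gamma_s(A))\qquad\text{for all }A\in\Acal\,.
\end{equation}
Since $\sigma\circ\gamma_s\alpha_t=\sigma\circ\alpha_t\gamma_s=\sigma\circ\gamma_s$, it follows that
\begin{equation}
\label{eq:line}
\sigma(A)=\lim_t\omega(\alpha_t(A))=\lim_t\lim_s\sigma(\gamma_s\alpha_t(A))=\lim_s\sigma(\gamma_s(A))=\omega(A)
\end{equation}
for all $A\in\Acal$. This contradicts $\sigma\neq\omega$.
\end{proof}

No limits are interchanged in Eq.~\eqref{eq:line}: the expression under the iterated limit is independent of $t$.

\subsection{Non-primary states}

Mixing states with separating GNS vectors need not be primary, as any non-trivial mixing flow of classical ergodic theory shows. In the proof above, primarity served only to establish Eq.~\eqref{eq:limits}. With a little more work one can do without it.

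\begin{theorem}[Disjointness without primarity]
\label{thm:nonprimary}
Theorem~\ref{thm:main} remains true if $\sigma$ and $\omega$ are not assumed to be primary.
\end{theorem}

\begin{proof}
Suppose that the two folia have a state in common. That state is a vector state in a countable multiple of $\pi_\sigma$, and also in one of $\pi_\omega$. By uniqueness of the GNS representation, a non-zero partial isometry intertwines these multiples. One of its matrix entries is a bounded operator $T\neq0$ from $\Hcal_\sigma$ to $\Hcal_\omega$ with $T\pi_\sigma(A)=\pi_\omega(A)T$ for all $A\in\Acal$. Since $T^\ast$ is a non-zero intertwiner and $\Omega_\omega$ is cyclic, we have $T^\ast\Omega_\omega\neq0$. Put
\begin{equation*}
\xi:=TT^\ast\Omega_\omega\,,\qquad c:=\langle\Omega_\omega,\xi\rangle=\|T^\ast\Omega_\omega\|^2>0\,.
\end{equation*}
Define unitaries $V_s$ on $\Hcal_\omega$ by $V_s\pi_\omega(A)\Omega_\omega=\pi_\omega(\gamma_s(A))\Omega_\omega$. Mixing of $\omega$ means that $V_s\to|\Omega_\omega\rangle\langle\Omega_\omega|$ in the weak operator topology, so $V_s\xi\to c\,\Omega_\omega$ weakly.

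For each state $\varphi$ on $\Acal$ consider the closed subspace
\begin{equation*}
\Kcal_\varphi:=\{\eta\in\Hcal_\omega:\ \pi_\omega(\alpha_t(A))\eta\to\varphi(A)\eta\text{ weakly for all }A\in\Acal\}\,.
\end{equation*}
Different states give orthogonal subspaces. Indeed, if $A=A^\ast$, $\eta\in\Kcal_\varphi$ and $\zeta\in\Kcal_\psi$, then $\langle\zeta,\pi_\omega(\alpha_t(A))\eta\rangle$ tends both to $\varphi(A)\langle\zeta,\eta\rangle$ and to $\psi(A)\langle\zeta,\eta\rangle$. By Lemma~\ref{lem:rte} applied to $\sigma$, the range of $T$ lies in $\Kcal_\sigma$. Together with $\pi_\omega(\alpha_t(A))V_s=V_s\pi_\omega(\alpha_t\gamma_{-s}(A))$ this gives
\begin{equation*}
\xi\in\Kcal_\sigma\,,\qquad V_s\xi\in\Kcal_{\sigma\circ\gamma_{-s}}\,.
\end{equation*}
Now $\langle\xi,V_s\xi\rangle\to c^2>0$. For all large $s$, orthogonality therefore forces $\sigma\circ\gamma_{-s}=\sigma$, and hence $V_s\xi\in\Kcal_\sigma$. Closed subspaces are weakly closed, so $\Omega_\omega\in\Kcal_\sigma$. This yields the first limit in Eq.~\eqref{eq:limits}. The second follows by exchanging $(\sigma,\alpha)$ and $(\omega,\gamma)$. Eq.~\eqref{eq:line} then gives the contradiction $\sigma=\omega$.
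\end{proof}

\subsection{KMS states}

A KMS state is invariant under its dynamics and has a separating GNS vector (see \cite[Sec.~13]{Tak} and \cite[Sec.~5.3.1]{BR2}). Hence two distinct mixing KMS states for commuting dynamics are disjoint, whatever their temperatures. This contains \cite[Cor.~3.5]{PV}. For the free scalar field of mass $m\geq0$ on $\R^{1,3}$, mixing and distinctness can be read off from the formula for the states.

Let $\mu$ be the Lorentz-invariant measure $\mathrm{d}^3\underline{k}/((2\pi)^3\,2k_0)$ on the mass shell $\{k\cdot k=m^2,\ k_0>0\}$. For a real test function $f$, regard $\hat f(k):=\int\e^{ik\cdot x}f(x)\diff^4x$ as an element of $L^2(\mu)$. The Weyl algebra of the field is the closed linear span of unitaries $W(f)$, which depend only on this element and satisfy
\begin{equation*}
W(g)W(f)=\e^{-i\Im\langle\hat g,\hat f\rangle}\,W(g+f)\,,\qquad\delta_x(W(f))=W(f(\slot-x))\,.
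\end{equation*}
For $\beta>0$ and a frame $\fu$, put $b:=\beta\fu$. The quasi-free KMS state for $\alpha^{(\fu)}$ at inverse temperature $\beta$, as defined in \cite[App.~B]{PV}, reads in momentum space
\begin{equation*}
\omega_b(W(f))=\exp\Bigl(-\frac12\int c_b\,|\hat f|^2\diff\mu\Bigr)\,,\qquad c_b(k):=\coth(b\cdot k/2)\,.
\end{equation*}
The measure $c_b\,\mu$ is tempered. This includes the case $m=0$, where its density has an integrable singularity of order $|\underline{k}|^{-2}$ at the origin.

\begin{corollary}[{Free scalar field, cf.\ \cite[Thm.~3.7]{PV}}]
If $b\neq b'$, then $\omega_b$ and $\omega_{b'}$ are disjoint. In particular, this holds whenever the two rest frames are in relative motion.
\end{corollary}

\begin{proof}
Mixing follows from the usual computation for quasi-free states (cf.\ \cite[App.~B.3]{PV}). With $h_t(k):=\e^{it\,\fu\cdot k}\,\overline{\hat g(k)}\hat f(k)$, the Weyl relations give
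\begin{equation*}
\frac{\omega_b\bigl(W(g)\,\delta_{t\fu}(W(f))\bigr)}{\omega_b(W(g))\,\omega_b(W(f))}=\exp\Bigl(-\Re\int c_bh_t\diff\mu-i\Im\int h_t\diff\mu\Bigr)\,.
\end{equation*}
Use polar coordinates in the frame $\fu$, with the energy $\fu\cdot k$ as radial variable. Both integrals then tend to $0$ by the Riemann-Lebesgue lemma. By linearity and norm density, $\omega_b$ is mixing for $\alpha^{(\fu)}$. Likewise, $\omega_{b'}$ is mixing in its own frame.

The mass shell spans $\R^4$, so it contains a point $p$ with $b\cdot p\neq b'\cdot p$. Near $p$, the function $c_b-c_{b'}$ is non-zero and of constant sign. Thus $\int(c_b-c_{b'})|\hat f|^2\diff\mu\neq0$ for a real Schwartz function $f$ whose Fourier transform is an even, real bump function concentrated at $\pm p$. By density the same holds for some real test function. Hence $\omega_b\neq\omega_{b'}$, and Theorem~\ref{thm:nonprimary} applies.
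\end{proof}

\section{Discussion and related literature}
\label{sec:discussion}

\subsection{Comments on the hypotheses}

\begin{itemize}
\item The theorems apply to translations along any two vectors, timelike or not, and to translations combined with internal symmetries, as long as the resulting dynamics commute. The algebra need not have any local structure.
\item Commutativity cannot simply be dropped. Let $\sigma$ be primary and mixing for $\alpha$, with separating GNS vector. If $\sigma$ is not a trace, there is an inner automorphism $\kappa$ with $\omega:=\sigma\circ\kappa\neq\sigma$. Then $\omega$ has the same three properties with respect to $\gamma_t:=\kappa^{-1}\alpha_t\kappa$, but it lies in $\Fol(\sigma)$.
\end{itemize}

\subsection{Comparison with earlier proofs}

Our proof shares two ingredients with that of \cite[Thm.~3.4]{PV}. One is Proposition~\ref{prop:dichotomy}. The other is the weak operator limit in Lemma~\ref{lem:rte}, which is obtained in \cite[Lemma~3.1]{PV} by a compactness argument. From there, the proof in \cite{PV} uses three further steps:
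\begin{itemize}
\item Both states are represented by vectors in one Hilbert space, and both dynamics are extended to one von Neumann algebra. This invokes the unitary implementation of isomorphisms between von Neumann algebras with cyclic and separating vectors \cite[Thm.~7.2.9]{KR}.
\item The weak cluster points of $\pi_\omega(\delta_{t(\fu-\fw)}(A))$ are shown to be scalars. This uses primarity, the fact that $\fu-\fw$ is spacelike, and a result on spacelike asymptotic commutativity quoted from \cite[Lemma~IV.4.2]{Bor}.
\item Such a cluster point is evaluated in both states along a subnet \cite[Lemma~3.2]{PV}.
\end{itemize}
Eq.~\eqref{eq:line} replaces all three. Locality enters in \cite{PV} to control a limit in which both time parameters diverge together, and that limit does not occur here.\medskip

The closest precursor of our strategy is the theorem of Herman \& Takesaki \cite[\S1, Thm.~4]{HT} on quasi-equivalent KMS states for commuting dynamics, which is reviewed in \cite[Sec.~4.2]{PV}. Its proof also shows first that one state is invariant under the dynamics of the other, and then that the states agree. There, the first step rests on properties of commuting modular groups and the second on a non-commutative Radon-Nikodym theorem, so the KMS condition is needed. For mixing states, RTE supplies both steps directly.

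The elementary principle behind Eq.~\eqref{eq:line}, that commuting maps preserve each other's fixed points, is familiar from the proof of the Markov-Kakutani theorem. The orthogonality of the spaces $\Kcal_\varphi$ in Theorem~\ref{thm:nonprimary} is modeled on the mutual singularity of distinct ergodic measures. For related statements about states invariant under a single group, see \cite{Her} and \cite[Thm.~4.3.19]{BR1}.

\section{Conclusions and outlook}
\label{sec:conclusions}

The disjointness theorem of Passegger \& Verch follows from return to equilibrium and the commutativity of the translation group, and it remains valid without locality and primarity. The argument does not decide whether a detector moving through a heat bath can thermalize, a problem left open in \cite[Sec.~5.4]{PV}. An interaction localized along the worldline of the detector does not in general commute with the time translations of the bath, so that problem requires further input.

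\end{document}
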